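# Direct Gaussian measurement based quantum computation with sublinear excess noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct fixed passive networks on which every $n$-mode Gaussian unitary is selected by local oscillator phases alone. On the usual brickwork cluster states, the excess noise due to finite squeezing grows linearly with $n$. We reduce it to $O(\sqrt n)$ with an explicit network of quadratic size, to $O(n^\epsilon)$ with polynomial size, and to a constant with size $\exp O(n^\epsilon)$, for any fixed $\epsilon>0$. We also show that the least number of ancillas with which one network can sample generic Gaussian computations is exactly $n(n-1)/2$.

## I. Introduction

In continuous variable measurement based quantum computation (MBQC), Gaussian operations are driven by homodyne measurements on an entangled resource, usually a cluster state [1]. A cluster of $O(n^2)$ modes suffices for all Gaussian unitaries on $n$ modes [2]. Each step adds noise because the squeezing is finite, and the standard decomposition of an interferometer has $n$ layers [3,4]. Go, Jeong and Oh showed that on a universal brickwork cluster every output quadrature acquires $\Omega(n)$ times the squeezed variance [5]. They expected analogous behavior in general, and left other architectures open.

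The direct approach of Ferrini *et al.* [6], which builds on Ref. [7], dispenses with the cluster. The input and the squeezed ancillas undergo a fixed change of basis, and only the detection phases and the post-processing are adjusted. Numerical optimization gave a Fourier transform and a $C_Z$ gate with less noise than their cluster implementations. A parameter count gave the lower bound $3n/2$ on the number of ancillas needed for universality. The true minimum, and the noise attainable at large $n$, were not determined.

In this work we show that a suitable fixed network changes the scaling of the noise. With polynomially many ancillas the noise can grow more slowly than any prescribed power of $n$. With subexponentially many it does not grow at all. In every case the symplectic transformation is exact and the input state is arbitrary.

Our method draws on work about unitary synthesis [8], where a $d$-dimensional unitary is implemented by querying a classical oracle. Rosenthal used $\tilde O(\sqrt d)$ queries [9]. Nehoran, Slote and Yuen use a constant number, in a space of dimension exponential in $d$ [10]. OpenAI obtained polylogarithmically many by a feedback recursion [11], which Berry *et al.* improved to $O(\log d)$ queries in dimension $\exp O(\log^2d\,\log\log d)$ [12]. We borrow the feedback identity of Ref. [11]. In Refs. [11,12], one step removes at most a constant fraction of the dimension, and the total space is superpolynomial in $d$. We remove the first limitation by feeding back through matrices instead of phases, and the second, at some cost in noise, by working with blocks. To our knowledge these two steps, and the application to Gaussian MBQC, are new.

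Section II sets up the problem and states the main result. Section III determines the minimal number of ancillas, and Sec. IV constructs the networks. Section V concludes. The longer derivations are in the Appendices.

## II. Gaussian MBQC on a fixed network

We write $a=(x+ip)/2$, so that $[x,p]=2i$ and the vacuum variance is 1. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the operator and Frobenius norms. A contraction is a matrix with $\|T\|\le1$. Constants hidden in $O(\cdot)$ are absolute unless we say otherwise.

There are $n$ input modes and $m$ independent ancillas, each squeezed in $p$ to the same variance $\sigma^2$. They enter a lossless passive network $U_T\in U(n+m)$ that does not depend on the computation. Detector $j$ records a quadrature $q_j$ chosen by its phase $\varphi_j$:

$$
\vec a^{\,\rm det}=U_T\begin{pmatrix}\vec a^{\,\rm in}\\ \vec a^{\,\rm squ}\end{pmatrix},\qquad q_j=\cos\varphi_j\,p_j^{\rm det}+\sin\varphi_j\,x_j^{\rm det}. \tag{1}
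$$

We write $u\simeq v$ when two operators differ by a real linear combination of the recorded $q_j$. Such a difference is removed by a final displacement or by post-processing.

Let $n$ modes be left unmeasured, and let $\xi=(\vec x,\vec p)$. The network implements the symplectic matrix $S$ if, for some choice of phases,

$$
\xi^{\rm out}\simeq S\,\xi^{\rm in}+\delta, \tag{2}
$$

where $\delta$ is linear in the squeezed quadratures $p^{\rm squ}_j$ only. This is the condition $f_1=0$ of Ref. [6]. We call the network *universal with noise factor $g$* if it implements every $S\in Sp(2n,\mathbb R)$ with

$$
{\rm Cov}\,\delta\le g\,\|S\|^2\sigma^2 I. \tag{3}
$$

For an interferometer, $\|S\|=1$.

**Main result.** *For every $n\ge2$, every $0<\epsilon\le1$ and every integer $\kappa\ge\max(10,\log_2 2n)$, there are universal networks with*

$$
m=12n^2+11n,\qquad g=4\sqrt{2n}+4; \tag{4a}
$$

$$
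m\le n^{O(\epsilon^{-11})},\qquad g=O(n^\epsilon/\epsilon^2); \tag{4b}
$$

$$
m\le \exp O(\kappa^{11}),\qquad g=O(1+\log n/\log\kappa). \tag{4c}
$$

Table I compares these networks with the cluster implementation.

| Resource | Ancillas | Excess noise, in units of $\sigma^2$ |
|---|---|---|
| Brickwork cluster [5] | $\Theta(n^2)$ | $\Omega(n)$ |
| Eq. (4a) | $12n^2+11n$ | $\le4\sqrt{2n}+4$ |
| Eq. (4b), fixed $\epsilon$ | ${\rm poly}(n)$ | $O(n^\epsilon)$ |
| Eq. (4c), $\kappa\approx\log_2 2n$ | $\exp O(\log^{11}n)$ | $O(\log n/\log\log n)$ |
| Eq. (4c), $\kappa\approx n^{\epsilon/11}$ | $\exp O(n^\epsilon)$ | $O(1/\epsilon)$ |

*Table I. Noise per quadrature for an arbitrary $n$-mode interferometer, at large $n$.*

## III. Minimal resources for sampling with post-processing

Suppose that all $n+m$ modes are detected, as in the examples of Ref. [6], and that $k$ of the phases are tunable. The result of the computation is then a sample of $C\vec x^{\,\rm in}+D\vec p^{\,\rm in}$, where $(C\;\;D)$ is the lower half of $S$. For almost every $S$ the block $D$ is invertible, and $Y=D^{-1}C$ is symmetric. Since $D^{-1}$ can be applied to the data, the task is to find phases and a real post-processing matrix $R$ such that

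$$
R^T\vec q=\vec p^{\,\rm in}+Y\vec x^{\,\rm in}+\delta. \tag{5}
$$

Signs can be absorbed in $R$, so we take $0\le\varphi_j<\pi$.

Consider two solutions $(\varphi,R,Y)$ and $(\varphi',R',Y')$ on the same network. The squeezed quadratures commute with each other and with the input. Taking the commutator of the two instances of Eq. (5) therefore gives

$$
Y-Y'=R^T\,{\rm diag}\big[\sin(\varphi_j-\varphi_j')\big]\,R'. \tag{6}
$$

In particular, the phases alone determine $Y$.

Equation (5) is an algebraic condition on $(\cos\varphi,\sin\varphi,R,Y)$. By semialgebraic choice and cell decomposition [13], we can select one solution for each accessible $Y$ so that the selection is $C^1$ outside a null set. At a regular point, Eq. (6) yields

$$
dY=\sum_{j\ \rm tunable}\rho_j\rho_j^T\,d\varphi_j, \tag{7}
$$

where $\rho_j^T$ is the $j$th row of $R$. If the accessible $Y$ have positive measure, the $k$ matrices $\rho_j\rho_j^T$ must span all symmetric matrices. Hence

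$$
k\ge \frac{n(n+1)}2,\qquad m\ge\frac{n(n-1)}2. \tag{8}
$$

This holds for every $U_T$ and every linear post-processing. It exceeds the bound $3n/2$ for $n\ge5$.

The bound is attained. Let $V_0$ have the $n(n+1)/2$ rows $e_a^T$ and $(e_a-e_b)^T/\sqrt n$, with $a<b$. The matrix $\Gamma=V_0^TV_0$ has entries $2\delta_{ab}-1/n$, so $I\le\Gamma\le2I$. Complete the isometry $V=V_0\Gamma^{-1/2}$ to an orthogonal matrix $(V\;\;V_\perp)$, and take $U_T=(V\;\;iV_\perp)$.

Given $Y$, put $\bar Y=\Gamma^{1/2}Y\Gamma^{1/2}$. Let $\Lambda={\rm diag}(\tan\varphi_j)$ have entries $\lambda_a=\sum_b\bar Y_{ab}$ and $\lambda_{ab}=-n\bar Y_{ab}$. Then $V^T\Lambda V=Y$, and

$$
V^T(\vec p^{\,\rm det}+\Lambda\vec x^{\,\rm det})=\vec p^{\,\rm in}+Y\vec x^{\,\rm in}-V^T\Lambda V_\perp\vec p^{\,\rm squ}. \tag{9}
$$

Thus $n(n-1)/2$ ancillas suffice to sample every $Y$. For two modes, including the $C_Z$ gate, one ancilla is enough. This concerns the sampled quadratures only, whereas the networks of Sec. IV deliver the whole output state.

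Appendix A determines the optimal noise when $k=n(n+1)/2$. For any network, with any number of ancillas, the worst-case noise over $\|Y\|\le1$ is at least $(\sqrt n/21-2)\sigma^2$. The value $16\sqrt n\,\sigma^2$ is attainable. Improving on $\sqrt n$ therefore requires redundant tunable phases.

## IV. Universal networks with low noise

### A. Reduction to matrix factorization

A *link* for a family of real, possibly rectangular, matrices is a fixed network of the type (1) with some outputs left unmeasured. For each $T$ in the family, some choice of phases must give

$$
\vec x^{\,\rm out}\simeq T\vec x^{\,\rm in}+\delta_x,\qquad \vec p^{\,\rm in}\simeq T^T\vec p^{\,\rm out}+\delta_p. \tag{10}
$$

Here $\delta_x$ and $\delta_p$ are linear in the squeezed quadratures of two disjoint sets of ancillas. The link has *noise* $\nu$ if both covariance matrices are at most $\nu\sigma^2I$. Its *size* is its number of ancillas. We use four rules.

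*(i) Tunable gain.* This is the teleportation gate of Ref. [2]. Two ancillas on a beam splitter give modes 1 and 2 with $x_2-x_1=\sqrt2s_1$ and $p_1+p_2=\sqrt2s_2$, where $s_1,s_2$ are squeezed quadratures. Mix mode 1 with the input $a$ to form $a_\pm=(a_1\mp ia)/\sqrt2$, and measure $x_\pm\pm\lambda p_\pm$. The sum and difference of the results give $x_1-\lambda x$ and $p+\lambda p_1$. Hence

$$
x_2\simeq\lambda x+\sqrt2s_1,\qquad p\simeq\lambda p_2-\sqrt2\lambda s_2.
$$

This realizes any real $\lambda$ with size 2 and variances $2\sigma^2$ and $2\lambda^2\sigma^2$.

*(ii) Fixed contractions.* For a fixed $d'\times d$ isometry $J$, add $d'-d$ ancillas, rotated so as to be squeezed in $x$, and apply an orthogonal completion of $J$. Then ${\rm Cov}\,\delta_x\le\sigma^2I$ and $\delta_p=0$. For $J^T$, apply the inverse completion and measure $p$ on the surplus modes. This needs no ancilla and adds no noise. Every contraction is a corner of an isometry, so a fixed contraction has a link with noise 1.

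*(iii) Composition.* Links in parallel realize the direct sum, with the largest of their noises. Links in series realize $T_2T_1$, with

$$
\delta_x=T_2\delta_{x,1}+\delta_{x,2},\qquad \delta_p=\delta_{p,1}+T_1^T\delta_{p,2}. \tag{11}
$$

For contractions, the noises at most add. Since Eq. (10) is an operator identity, no intermediate feedforward is needed, and the composite is again of the type (1).

*(iv) Weighted sums.* Let $T=\sum_i\omega_iT_i$ be a contraction, with fixed positive weights of sum $\omega$. Suppose that the $T_i$ are contractions with links of noise $\nu$. Place their direct sum between a fixed isometry and a transposed one, both with coefficients $\sqrt{\omega_i/\omega}$, and put a gain $\sqrt\omega$ at each end. By Eq. (11), this realizes $T$ with noise $\omega(\nu+3)+2$.

In (ii) and (iv), the added size is at most proportional to the total number of modes entering and leaving the pieces.

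We now turn a link for all real $2n\times2n$ contractions into a universal network. Add $n$ spare ancillas $a'$. Put $\xi'=(\vec x',-\vec p')$ and $\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The $2n$ modes $(a-a')/\sqrt2$ and $-i(a+a')/\sqrt2$ have positions and momenta

$$
X=(\xi-\xi')/\sqrt2,\qquad P=\Omega(\xi+\xi')/\sqrt2.
$$

Send them through the link set to $S/s$, where $s=\|S\|=\|S^{-1}\|$, and then through gains $s$. This maps $X\to SX$ and $P\to S^{-T}P$, with two independent noise terms of covariance at most $(s^2\nu+2)\sigma^2I$ each.

Undo the beam splitters, and detect and ignore the spare modes. The output is $(X^{\rm out}+\Omega^TP^{\rm out})/\sqrt2$. Because $\Omega^TS^{-T}\Omega=S$, the operators $\xi'$ cancel and Eq. (2) holds. Therefore

$$
g=\nu+2,\qquad m=\text{size}+5n. \tag{12}
$$

### B. An explicit network of quadratic size

Let $T$ be a real $d\times d$ contraction, with $d\ge2$. Define isometries into $\mathbb R^{d^2}$ by $Je_j=d^{-1/2}\sum_ie_{ij}$ and $J'e_i=d^{-1/2}\sum_je_{ij}$. Then

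$$
T=\gamma\,J'^T\Lambda J\,\gamma,\qquad \gamma=d^{1/4},\qquad\Lambda={\rm diag}(\sqrt d\,T_{ij}). \tag{13}
$$

Rules (i)–(iii) realize this product with size $2d+(d^2-d)+2d^2+2d$. Each entry $T_{ij}$ sets one pair of phases in closed form.

The rows and columns of $T$ have norm at most 1, so $\|\Lambda J\|\le1$ and $\|J'^T\Lambda\|\le1$. We apply Eq. (11), in units of $\sigma^2$. The first gain, $J$, $\Lambda$ and the last gain contribute at most $2/\sqrt d$, $\sqrt d$, $2\sqrt d$ and $2$ to ${\rm Cov}\,\delta_x$. They contribute at most $2\sqrt d$, $0$, $2\sqrt d$ and $2$ to ${\rm Cov}\,\delta_p$.

Hence $\nu\le4\sqrt d+2$, and Eq. (12) with $d=2n$ proves Eq. (4a). A mesh of $n$ layers with just one teleportation per layer has noise $2n\sigma^2$, which is larger for all $n\ge12$.

### C. Links with constant noise

Kashin's theorem [14] provides an absolute constant $K$ and, for each $d$, an isometry $V:\mathbb R^d\to\mathbb R^{2d}$ with the following property. Every $\beta$ in the unit ball can be written as

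$$
\beta=K\,V^T{\rm diag}(\lambda)\,u,\qquad |\lambda_i|\le1,\qquad u=(1,\dots,1)^T/\sqrt{2d}.
$$

By rules (i)–(iv), a tunable column $\beta$ or row $\beta^T$ thus has a link with noise $O(1)$ and size $O(d)$. This has two consequences.

First, any member of a fixed list $W_1,\dots,W_Q$ of $d\times d$ contractions equals $(e_i^T\otimes I)(\bigoplus_lW_l)(e_i\otimes I)$. This gives a *switch* with noise $O(1)$ and size $O(Qd)$.

Second, a doubly stochastic $d\times d$ matrix $M$ is a product of three factors: the direct sum of the unit columns $(\sqrt{M_{ij}})_i$, a fixed permutation, and the direct sum of the unit rows $(\sqrt{M_{ij}})_j$. These matrices therefore have a link with noise $O(1)$ and size $O(d^2)$.

Krivine's rounding argument [15] extends this to every real contraction $T$. Let $\alpha={\rm arcsinh}\,1<\pi/2$. Entrywise powers of $T$ are submatrices of its tensor powers, so the matrix $(\sin\alpha T_{ij})$ has norm at most $\sinh\alpha=1$. It is therefore the cross-covariance of two standard Gaussian vectors. Their sign vectors $s,s'$ satisfy $\mathbb E\,s_is_j'=(2/\pi)\arcsin(\sin\alpha T_{ij})$. Thus

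$$
T=\frac{\pi}{2\alpha}H^TMH,\qquad H_{si}=2^{-d/2}s_i,\qquad M_{ss'}=2^d\Pr(s,s'). \tag{14}
$$

Here $H$ is a fixed isometry and $M$ is doubly stochastic. All real $d\times d$ contractions thus have a link with noise $O(1)$ and size $O(4^d)$.

### D. Trading size against noise

We identify a complex matrix with its real form $\left(\begin{smallmatrix}{\rm Re}\,T&-{\rm Im}\,T\\ {\rm Im}\,T&{\rm Re}\,T\end{smallmatrix}\right)$. A link is *universal in dimension $d$* if it realizes all complex $d\times d$ contractions. By rule (ii), it also yields smaller or real contractions as corners. Appendices B and C prove the following statement.

**Growth step.** *There is an absolute constant $C_0\ge10$ with this property. Let $\kappa\ge10$ and $1\le L\le\kappa$ be integers, and let $d$ be a multiple of $\kappa^7$. A link universal in dimension $d$, with noise $\nu\ge1$ and size at most $m$, where $m\ge d^3$, yields a universal link with*

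$$
(d,\ \nu,\ m)\ \longrightarrow\ \big(\kappa^Ld,\ \ C_0L\nu,\ \ e^{C_0\kappa^{11}}m\big). \tag{15}
$$

The idea is to feed most outputs of a unitary back into its inputs. This leaves a smaller unitary and encodes each input in a sum over feedback paths. The encoding has low noise if the starting point of a path can be recognized. Keeping a fraction $1/t$ of the ports gives paths of length about $t$, and scalar phases do not record the order of the visits. Feedback through $r\times r$ matrices identifies the first visit once $r^2\gg t$, while multiplying the dimension only by $r$. The dimension can therefore drop by a large factor in a single step.

To obtain the main result, we start from Eq. (14) in complex dimension $\kappa^7$. This link has noise $O(1)$ and size $\exp O(\kappa^7)$.

One growth step with $L=\lceil\log 2n/\log\kappa\rceil\le\kappa$, followed by Eq. (12), gives Eq. (4c).

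For Eq. (4b), take $L=\kappa=\lceil\max(C_0,2/\epsilon)\rceil$ and repeat the step $i=\lceil\log 2n/(\kappa\log\kappa)\rceil$ times. The hypotheses are preserved at each repetition. The final noise is $O(\kappa^{2i})=O(\kappa^2n^{2/\kappa})$, and the size is $\exp O(i\kappa^{11})\le n^{O(\kappa^{11})}$.

### E. Remarks

The simulability argument of Ref. [5] requires ${\rm Cov}\,\delta\ge I$. For interferometers on our networks, this fails as soon as $\sigma^2<1/g$. By Eq. (4c), it can fail at a squeezing level independent of $n$. Universality alone therefore does not force the noise per mode to grow. This does not establish that sampling is hard at fixed squeezing, nor that the fidelity of the whole $n$-mode output stays high.

Our bounds concern finite squeezing only. The networks are assumed lossless and may couple distant modes. Equations (9) and (13) are explicit, whereas Eqs. (4b) and (4c) are existence results with large constants. For the latter we claim no efficient algorithm for the phases.

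## V. Conclusions

The noise advantage that Ref. [6] found numerically for two gates becomes an advantage in scaling when the fixed network is designed for it. Quadratic size is necessary for universality, even with post-processing, and already lowers the noise from order $n$ to order $\sqrt n$. Larger networks lower it to any positive power of $n$, and eventually to a constant. Whether polynomial size permits polylogarithmic or constant noise remains open.

## Appendix A: Optimal noise with the minimal number of tunable phases

Let $k=n(n+1)/2$. Suppose that every $Y$ in $\mathcal B=\{Y=Y^T:\|Y\|\le1\}$ satisfies Eq. (5) with ${\rm Cov}\,\delta\le g\sigma^2I$. This condition is semialgebraic, so the selection in Sec. III can respect it.

The network is passive, so the $q_j$ are orthonormal combinations of the initial quadratures. Hence $R^TR=I+Y^2+{\rm Cov}\,\delta/\sigma^2$, and $\sum_j\|\rho_j\|^2\le n(2+g)$.

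We measure volumes in the Frobenius metric, where $\|\rho_j\rho_j^T\|_F=\|\rho_j\|^2$. By Eq. (7), Hadamard's inequality and the inequality of arithmetic and geometric means,

$$
|\det(\partial Y/\partial\varphi)|\le[n(2+g)/k]^k.
$$

The map $Y\mapsto\varphi\in[0,\pi)^k$ is injective by Eq. (6). Therefore

$$
({\rm vol}\,\mathcal B)^{1/k}\le\frac{2\pi(2+g)}{n+1}. \tag{A1}
$$

To bound the volume from below, let $G$ have independent standard normal entries, so that $\mathbb E\|G\|\le2\sqrt n$ [16]. Put $\theta=1/(4\sqrt n)$. By Markov's inequality, $\theta(G+G^T)/2$ lies in $\mathcal B$ with probability at least $1/2$. Its density is at most $(2\pi\theta^2)^{-k/2}$. Thus $({\rm vol}\,\mathcal B)^{1/k}\ge\sqrt{2\pi}/(8\sqrt n)$, and Eq. (A1) gives $g\ge\sqrt n/21-2$.

For the upper bound, the network of Eq. (9) satisfies

$$
\|\Lambda V_0v\|^2=\sum_a\lambda_a^2v_a^2+n\sum_{a<b}\bar Y_{ab}^2(v_a-v_b)^2\le3n\|\bar Y\|^2\|v\|^2.
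$$

Its noise is therefore at most $12n\|Y\|^2\sigma^2$. Precede it by fixed gains $\gamma=n^{1/4}$, which add no tunable phase. Program it for $Y/\gamma^2$ and multiply the data by $\gamma$. This samples $Y\in\mathcal B$ with noise at most $(2\gamma^2+2/\gamma^2+12n/\gamma^2)\sigma^2\le16\sqrt n\,\sigma^2$.

## Appendix B: Links obtained from random changes of basis

We use three standard facts [16].

- Any subset of the unit ball of a real normed space of dimension $N$ has an $\eta$-net of at most $(3/\eta)^N$ points, for $\eta\le1$. If a random choice is good for each net point with probability at least $1/2$, then some list of $O(N\log(3/\eta))$ choices contains a good one for every net point.
- A centered $O(1)$-Lipschitz function of a uniform unit vector in $\mathbb C^d$ is sub-Gaussian with variance parameter $O(1/d)$ (Lévy's lemma).
- Let $H$ be a random complex $d\times d$ matrix. If $v^\dagger Hv$ is centered and sub-Gaussian with variance parameter $\theta^2$ for each unit $v$, then $\mathbb E\|H\|^2=O(d\theta^2)$. Indeed, $\|H\|\le4\max|v^\dagger Hv|$ over a $1/8$-net of the sphere.

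Throughout this Appendix and the next, we assume a link universal in dimension $w$, with noise $\nu_w\ge1$ and size $m_w$.

### 1. Rectangular matrices

*All complex $\ell w\times w$ contractions have a link with noise $O(\nu_w)$ and size $\ell m_w+O(\ell^3w^3)$. The same holds for their adjoints.*

Let $T$ be such a contraction, and let $W\in U(\ell w)$ be Haar distributed. Cut $WT$ into square blocks $T_1,\dots,T_\ell$. The last two facts give $\mathbb E\|T_i\|^2=O(1/\ell)$. Hence $(\sum_i\|T_i\|^2)^{1/2}=O(1)$ with probability at least $1/2$.

This quantity changes by at most 1 when $T$ changes by $\ell^{-1/2}$ in norm. By the first fact, there are an absolute constant $K'$ and a list of $O(\ell w^2\log3\ell)$ unitaries such that, for every $T$, one of them makes it at most $K'$. Then

$$
T=K'\,W^\dagger\Big(\bigoplus_iT_i/\|T_i\|\Big)(\beta\otimes I),\qquad\beta_i=\|T_i\|/K',
$$

where zero blocks are left zero. The factors are a switch, $\ell$ universal links in parallel, and tunable columns. Taking the adjoint of this factorization treats $T^\dagger$.

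### 2. From an average guarantee to exact universality

Suppose that a link realizes a contraction $\tilde U$ for each $U\in U(d)$, depending measurably on $U$. Its *correlation* is the Haar average $c=\mathbb E\,{\rm tr}(U^\dagger\tilde U)/d$. A fixed phase factor makes $c$ nonnegative.

Fix a unitary $F$, and set $U=WFW'$ with $W,W'$ independent and Haar distributed. Then $U$ is Haar distributed and independent of $W'$, so

$$
W^\dagger\tilde UW'^\dagger=F\,W'(U^\dagger\tilde U)W'^\dagger,\qquad \mathbb E\,W^\dagger\tilde UW'^\dagger=cF. \tag{B1}
$$

*Let $d=bw$ with $b\ge2$. A link with correlation $c\ge2^{-10}$, noise $\nu$ and size $m$ yields a link universal in dimension $d$, with noise $O(\nu+\nu_w)$ and size $O((m+d^3)\log b+b^2m_w)$.*

To prove this, let $E$ be the mean of $Q$ independent copies of $W^\dagger\tilde UW'^\dagger$. Condition on the $Q$ matrices $U$, and let $\tau$ be the mean of their values ${\rm tr}(U^\dagger\tilde U)/d$. By Eq. (B1) and Lévy's lemma, the third fact applies to $F^\dagger E-\tau I$ with $\theta^2=O(1/(Qd))$. Also $\mathbb E|\tau-c|^2\le1/Q$. Hence $\mathbb E\|E-cF\|^2=O(1/Q)$.

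For a constant $Q$, we thus have $\|E-cF\|\le c/8$ with probability at least $1/2$. A list of $O(d^2)$ tuples of unitaries then serves every $F$ in a $1/8$-net of $U(d)$. Switches of size $O(d^3)$ select the tuple.

Every complex contraction is the mean of two unitaries, by the singular value decomposition. We obtain a link with noise $O(\nu+1)$ and size $O(m+d^3)$ that realizes, for each contraction $T$, a contraction $E(T)$ with $\|T-E(T)/c\|\le1/4$.

Now set $T_0=T$ and $T_{i+1}=4(T_i-E(T_i)/c)$. These are all contractions. With $q=\lceil\log_4b\rceil$,

$$
T=\sum_{i<q}\frac{4^{-i}}{c}E(T_i)+(4^{-q}b)\,\frac{T_q}b. \tag{B2}
$$

The last matrix is realized exactly from its $b^2$ blocks of order $w$:

$$
T_q/b=(J'^T\otimes I)\Big(\bigoplus_{ij}(T_q)_{ij}\Big)(J\otimes I),
$$

with $J,J'$ as in Sec. IV B for dimension $b$. The weights in Eq. (B2) sum to $O(1)$, so rule (iv) completes the proof.

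## Appendix C: Dimension reduction by matrix-valued feedback

Let $\kappa\ge10$ and $d=bw$, where $b$ is a multiple of $\kappa^8$. We first prove the following statement.

*A link in dimension $d/\kappa$ with correlation $c$, noise $\nu$ and size $m$ yields a link in dimension $d$ with*

$$
c'\ge(1-5/\kappa)\,c,\qquad \nu'=\nu+O(\nu_w),\qquad m'\le b^{O(\kappa^8)}(m+m_w+w^3). \tag{C1}
$$

Set $h=b/\kappa^6$, $r=\kappa^5$ and $t=\kappa^8$. Then

$$
hwr=d/\kappa,\qquad \frac1h\le\kappa^{-2},\qquad\frac b{ht}=\frac t{r^2}=\kappa^{-2}. \tag{C2}
$$

### 1. The feedback identity

This subsection adapts the identity of Ref. [11], which uses scalar phases.

Split $\mathbb C^d$ into $b$ blocks of dimension $w$. Call the last $h$ blocks *outer* and the others *inner*. Let $U\in U(d)$ be Haar distributed, and write $U\otimes I_r=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, with $A$ acting on the inner part. To each inner block assign an independent Haar matrix $Z_j\in U(r)$, and put $Z=\bigoplus_jI_w\otimes Z_j$.

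The contraction $AZ$ has spectral radius below 1 almost surely. Indeed, with $M=(AZ)^{dr}$, the real-analytic function $\det(I-M^\dagger M)$ equals 1 when $Z=I$ and $U$ is a cyclic shift. It therefore vanishes only on a null set. Define

$$
F=D+CZ(I-AZ)^{-1}B,
$$

$$
G=\big(CZ(I-AZ)^{-1}\;\;\;I\big),\qquad G'=\big(B^\dagger(Z-A^\dagger)^{-1}\;\;\;I\big).
$$

Thus $G'$ is obtained from $G$ by the substitution $(U,Z)\to(U^\dagger,Z^\dagger)$.

For $y=(I-AZ)^{-1}Bv$, the unitary $U\otimes I_r$ maps $(Zy,v)$ to $(y,Fv)$. Hence $F$ is unitary, of order $d/\kappa$. The relations $DB^\dagger=-CA^\dagger$ and $BB^\dagger=I-AA^\dagger$ give $FB^\dagger=C(I-ZA)^{-1}(Z-A^\dagger)$. Consequently,

$$
G\,(U\otimes I_r)=\big(C(I-ZA)^{-1}\;\;\;F\big)=FG'.
$$

Let $\mathcal H$ be the Hilbert space of $(d/\kappa)\times r$ matrix-valued functions of $Z$, with $\|f\|^2=\mathbb E_Z\|f(Z)\|_F^2/r$. Define $\mathcal G\psi=G(\psi\otimes I_r)$, and similarly $\mathcal G'$.

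In the expansion $\sum_sCZ(AZ)^s$, terms of different degree are orthogonal, because the law of $Z$ is invariant under a common phase. Their squared norms telescope, since $C^\dagger C=I-A^\dagger A$. Hence $\mathcal G$ and $\mathcal G'$ are isometries from $\mathbb C^d$ to $\mathcal H$ for almost every $U$, and

$$
U=\mathcal G^\dagger F\,\mathcal G', \tag{C3}
$$

where $F$ acts by pointwise multiplication.

### 2. Most paths are short and do not return

Below, a polynomial is a polynomial in the entries of the $Z_l$, without their conjugates. Terms whose degrees differ in some $Z_l$ are orthogonal.

For inner $j$, let $\mathcal P_j\subset\mathcal H$ consist of the functions $f_0Z_j$, where $f_0$ is a polynomial of degree less than $t$ that does not involve $Z_j$. For outer $j$, let $\mathcal P_j$ consist of the constants $\psi\otimes I_r$ with $\psi$ in block $j$. These spaces do not depend on $U$.

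Let $\Pi_j$ be the orthogonal projector onto $\mathcal P_j$, and let $T_j$ be the restriction of $\Pi_j\mathcal G$ to block $j$. Each $T_j$ is a contraction with $w$ columns. For outer $j$ it is an isometry.

For $\psi$ in an inner block $j$,

$$
\mathcal G\psi=\sum_{s\ge0}C(ZA)^s(\psi\otimes I_r)\,Z_j.
$$

The projector $\Pi_j$ keeps the terms with $s<t$ and sets $Z_j=0$ inside $(ZA)^s$. To evaluate the result, declare block $j$ to be outer as well. Denote the new blocks by $A_1,B_1,C_1,D_1$ and the remaining feedback by $\hat Z$. The coefficient of $(\psi\otimes I_r)Z_j$ in $T_j\psi$ then consists of $h$ of the $(h+1)^2$ blocks of

$$
F_1=D_1+\sum_{s=0}^{t-2}C_1\hat Z(A_1\hat Z)^sB_1.
$$

The Haar measure is invariant under separate permutations of the outer block rows and block columns. All these blocks therefore have the same mean square norm.

The norm of $F_1$ is controlled by a return-time estimate of Kac type (compare Ref. [17]). Put $a_s=\|(A_1\hat Z)^sB_1\|_F^2$, a nonincreasing sequence. Unitarity gives

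$$
\|C_1\hat Z(A_1\hat Z)^sB_1\|_F^2=a_s-a_{s+1},\qquad a_s=\|(A_1\hat Z)^s\|_F^2-\|(A_1\hat Z)^{s+1}\|_F^2.
$$

The second identity implies $a_{t-1}\le dr/t$. Since $\|D_1\|_F^2+a_0=(h+1)wr$, the first gives $\mathbb E\|F_1\|_F^2\ge(h+1)wr-dr/t$. Therefore

$$
\mathbb E\|T_j\|_F^2\ge\frac{h\,w}{(h+1)^2}\Big(h+1-\frac bt\Big)\ge w(1-2\kappa^{-2}).
$$

Let $\mathcal T=\bigoplus_jT_j$, and let $\Sigma_0:\bigoplus_j\mathcal P_j\to\mathcal H$ add the components. Pythagoras' theorem, applied to each column, gives

$$
\mathbb E\|\mathcal G-\Sigma_0\mathcal T\|_F^2\le2d/\kappa^2. \tag{C4}
$$

### 3. Recognizing the first visit

The map $\Sigma_0$ may have a large norm, so we replace it by a contraction. The spaces $\mathcal P_j$ with $j$ outer are orthogonal to all the others, so only inner indices need attention.

Take distinct inner $j,l$ and $f=f_0Z_j\in\mathcal P_j$. Then $\Pi_lf=\mathbb E_{Z_l}[fZ_l^\dagger]\,Z_l$. Only the part of $f_0$ that has degree one in $Z_l$ contributes. Write this part as $f_0^{(l)}=\sum_{\alpha\beta}(Z_l)_{\alpha\beta}f_{\alpha\beta}$. Schur orthogonality gives

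$$
\mathbb E_{Z_l}[fZ_l^\dagger]=\frac1r\sum_{\alpha\beta}f_{\alpha\beta}Z_j|\beta\rangle\langle\alpha|.
$$

The $f_{\alpha\beta}$ do not involve $Z_j$. Averaged over $Z_j$, the squared Frobenius norm of this expression is $r^{-3}\sum\|f_{\alpha\beta}\|_F^2$. On the other hand, $\mathbb E_{Z_l}\|f_0^{(l)}\|_F^2=r^{-1}\sum\|f_{\alpha\beta}\|_F^2$. Hence $\|\Pi_lf\|=\|f_0^{(l)}\|/r$.

Each multihomogeneous component of $f_0$ has degree one in fewer than $t$ of the matrices. Summing over $l$ gives

$$
\|(\Sigma_0^\dagger\Sigma_0-I)f\|^2=\sum_{l\ne j}\|\Pi_lf\|^2\le\frac t{r^2}\|f\|^2,\qquad f\in\mathcal P_j. \tag{C5}
$$

Let $\Sigma$ be the partial isometry in the polar decomposition of $\Sigma_0$. It plays the role of the square-root measurement in port-based teleportation [18]. Since $|\sqrt x-1|\le|x-1|$ for $x\ge0$, Eqs. (C2) and (C5) give $\|(\Sigma_0-\Sigma)f\|\le\|f\|/\kappa$ on each $\mathcal P_j$.

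Every column of $\mathcal T$ lies in a single $\mathcal P_j$. Together with Eq. (C4), this yields $\mathbb E\|\mathcal G-\Sigma\mathcal T\|_F\le(1+\sqrt2)\sqrt d/\kappa$. The same construction for $(U^\dagger,Z^\dagger)$ gives $\Sigma'$ and $\mathcal T'$, with the same bound for $\mathcal G'$. By Eq. (C3), the contraction $\hat U=\mathcal T^\dagger\Sigma^\dagger F\,\Sigma'\mathcal T'$ satisfies

$$
{\rm Re}\,\mathbb E\,{\rm tr}(U^\dagger\hat U)/d\ \ge\ 1-\mathbb E\|U-\hat U\|_F/\sqrt d\ \ge\ 1-5/\kappa. \tag{C6}
$$

### 4. Passing to a finite network

We use the Richter–Tchakaloff theorem [19]. Given $N$ integrable real functions on a probability space, there is a probability measure with at most $N+1$ atoms that has the same $N$ integrals. The atoms can be chosen in any set of full measure.

Apply it to the real and imaginary parts of all products of a monomial and a conjugated monomial, each of degree at most $t$. There are at most $(br^2+1)^t=b^{O(\kappa^8)}$ such monomials. Include also the bounded function of $Z$ obtained from the left side of Eq. (C6) by averaging over $U$ first.

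Weighted evaluation at the resulting atoms $Z^{(s)}$ is isometric on the ranges of $\Sigma$ and $\Sigma'$. Equation (C6) therefore holds for

$$
\hat U=\mathcal T^\dagger V^\dagger\Big(\bigoplus_sF(Z^{(s)})\otimes I_r\Big)V'\,\mathcal T', \tag{C7}
$$

where $V,V'$ are contractions independent of $U$. All dimensions are at most $w\,b^{O(\kappa^8)}$.

We realize $\mathcal T^\dagger$ and $\mathcal T'$ by Appendix B 1, and $V^\dagger$ and $V'$ by rule (ii). Each copy of $F(Z^{(s)})$ is replaced by the given link, programmed for $WF(Z^{(s)})W'$ and placed between $W^\dagger$ and $W'^\dagger$. By Eq. (B1), averaging over $W,W'$ multiplies the left side of Eq. (C6) by $c$. Some fixed pair does at least as well as the average. All factors are contractions, so rule (iii) gives Eq. (C1).

### 5. Derivation of the growth step

Start with a link universal in dimension $\kappa^7w$, with noise $\nu\ge1$ and size at most $m$, where $m\ge(\kappa^7w)^3$. It has correlation 1. It also supplies a universal link in dimension $w$ with $\nu_w=O(\nu)$ and $m_w=O(m)$.

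Apply Eq. (C1) for $b=\kappa^8,\dots,\kappa^{L+7}$. Since $L\le\kappa$ and $\kappa\ge10$, the final correlation is at least $(1-5/\kappa)^\kappa\ge2^{-10}$. The noise is $O(L\nu)$. The size has grown by a factor $\exp O(L^2\kappa^8\log\kappa)\le\exp O(\kappa^{11})$. Appendix B 2 makes the link exactly universal within the same orders of noise and size. This proves Eq. (15).
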